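\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\na}{\nabla}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\title{Dimension-free convergence and optimality of the kinetic annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The kinetic Langevin simulated annealing is shown to converge uniformly in the number of variables, for smooth potentials on a $D$-dimensional lattice whose interactions obey an area law. No convexity, mixing or translation invariance is assumed, and the critical height plays no role. After a linear or geometric cooling of duration $T$, the excess energy per variable is at most of order $(\ln\ln T/\ln T)^{1/D}$. This rate is attained by nearest-neighbour potentials, which identifies the worst-case exponent in the Huse--Fisher law for this dynamics. Moreover, no algorithm making $T$ queries to the potential and its derivatives has a better rate on the area-law class, so that a discretised annealing is minimax optimal. The proofs rest on a defective logarithmic Sobolev inequality and on a hypocoercive estimate in $L^p$ norms whose exponent follows the temperature.
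\end{abstract}

\noindent\textbf{Keywords:} Langevin diffusion; simulated annealing; hypocoercivity; residual energy; oracle complexity

\medskip

\noindent\textbf{MSC class:} 60J60; 82C31; 90C26

\section{Introduction and main results}

Simulated annealing looks for the minimum of a potential $U$ by running a sampler of the Gibbs measure while the temperature is slowly lowered. In the kinetic version, the sampler is the process $Z=(X,Y)$ given by
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&\dd X_t=Y_t\,\dd t\\
&\dd Y_t=-\na U(X_t)\,\dd t-\gamma_tY_t\,\dd t+\sqrt{2\gamma_t\beta_t^{-1}}\,\dd B_t .
\end{aligned}\right.
\end{equation}
Here $B$ is a Brownian motion, $\beta_t$ is the inverse temperature and $\gamma_t$ is the friction. With $H(x,y)=U(x)+|y|^2/2$, the probability measure $\mu_\beta=\mathcal Z_\beta^{-1}e^{-\beta H}\dd z$ is invariant when $\beta$ is constant.

The classical theory is built on the critical height $c^*$, the largest barrier between a local minimum and a global one. With $\beta_t\simeq\ln t/c$, the algorithm converges for $c>c^*$ and may fail for $c<c^*$. This goes back to Hajek \cite{Hajek} on finite sets and to Holley, Kusuoka and Stroock \cite{HKS} for overdamped diffusions on compact manifolds; see \cite{CHS,FT} for the Euclidean space. Monmarch\'e \cite{Mon} proved convergence for \eqref{eq}, and Journel and Monmarch\'e \cite{JM} obtained both sides of the dichotomy for general potentials. Time discretisation and higher order dynamics are treated in \cite{HTW,WZ}, and finite horizon schedules on finite sets in \cite{Catoni}.

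These results are asymptotic for a fixed potential. They say little about the large problems on which annealing is used, where $U$ is a sum of many local terms. With $N$ variables on a $D$-dimensional lattice, $c^*$ can be of order $N^{1-1/D}$, and the schedule $\ln t/c^*$ then needs a time exponential in $N^{1-1/D}$ just to reach a temperature of order one. In practice the temperature is lowered linearly or geometrically over a time $T$ unrelated to $c^*$, and the quantity of interest is the \emph{residual energy} $(U(X_T)-\min U)/N$. Grest, Soukoulis and Levin \cite{GSL} observed numerically that it decays logarithmically in $T$ for several spin glasses. Huse and Fisher \cite{HF} argued that in disordered systems it behaves like $(\ln T)^{-\zeta}$, with an exponent $\zeta\leq2$ that depends on the model.

Most quantitative results that are uniform in $N$ rely on a uniform logarithmic Sobolev inequality (see \cite{LiLu} for a recent kinetic example), and such inequalities generally fail at low temperature. At arbitrary temperature, the free energy method of Holley \cite{Holley,HS} shows that translation invariant systems approach the set of Gibbs states, without a rate. Related entropy arguments give guarantees for slowly mixing chains in \cite{LMRRW} and for mean-field particles in \cite{MR}. Closest to our question, Skachkov and Dorn \cite{SD} recently obtained an approximation scheme from the single-vertex Metropolis chain on minor-free graphs. We are not aware of a sharp rate for the residual energy over a general class of interactions, for any dynamics.

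The present work gives such a rate for \eqref{eq}. First, we prove that the residual energy goes to zero uniformly in $N$, with an explicit bound valid for every monotone schedule. Second, we show that the resulting rate for the usual schedules is exact, already for nearest-neighbour interactions. Third, we show that on our class of potentials it cannot be improved by another schedule, another friction, or another algorithm.

More precisely, fix $D\geq1$, $K\geq1$ and $\kappa\in(0,1]$. \emph{Throughout, the positive constants $C,c$, and the meaning of ``large enough'', depend only on $D,K,\kappa$.} Let $\Lambda=\{1,\dots,M\}^D$, $N=M^D$ and $\T=\R/\mathbb Z$. Positions are in $\T^\Lambda$ and velocities in $\R^\Lambda$. The interaction between $S\subset\Lambda$ and its complement is measured by
\[
I(S)=\sup_{x,x'}\big|U(x)+U(x')-U(x_S,x'_{S^c})-U(x'_S,x_{S^c})\big|.
\]
A box is a product of integer intervals, and its sides are their cardinalities. Let $\mathcal U_M$ be the set of $U\in\mathcal C^2(\T^\Lambda)$ whose Hessian has operator norm at most $K$ everywhere and which satisfy the \emph{area law}
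\begin{equation}\label{area}
I(S)\leq K\ell^{D-1}\quad\text{for every box $S\subset\Lambda$ with sides at most $\ell$.}
\end{equation}
For instance, if $U=\sum_{i\in\Lambda}U_i$, where $U_i$ has $\mathcal C^2$ norm at most $1$ and depends only on the sites within distance $r$ of $i$, then $U\in\mathcal U_M$ for some $K=K(D,r)$. This includes XY spin glasses and random field models with bounded couplings, for every realisation of the disorder.

\begin{assumption}\label{hyp}
\hspace{2em}
\begin{itemize}
\item The potential $U$ belongs to $\mathcal U_M$.
\item The schedule $\beta:\R_+\to[1,\infty)$ is non-decreasing.
\item The friction $\gamma$ is measurable and $\kappa\leq\gamma_t\leq\beta_t/\kappa$ for all $t$.
\item The initial condition is independent of $B$, and $|Y_0^i|\leq K$ for all $i\in\Lambda$.
\end{itemize}
\end{assumption}

Our first result only asks that the schedule spend enough time near one temperature. What it does before and after is irrelevant.

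\begin{theorem}\label{Th}
There exists $C_1\geq1$ such that the following holds under Assumption~\ref{hyp}. Let $L$ be an integer and $2\leq L\leq b$. If $[0,t]$ contains a closed interval of length $\exp(C_1bL^{D-1})$ on which $b\leq\beta\leq2b$, then for all $r\geq0$,
\[
\PP\left(H(Z_t)-\min U\geq C_1N\Big(\frac1L+\frac{\ln b}{b}\Big)+r\right)\leq e^{-br/4}.
\]
\end{theorem}

\begin{corollary}\label{cor}
Fix a non-decreasing $\beta\geq 1$ with $\beta_t\to\infty$ and $\liminf_{t\to\infty}\beta_t/\ln t=0$. Then $(\E H(Z_t)-\min U)/N\to0$ as $t\to\infty$, uniformly over all $M,U,\gamma,Z_0$ satisfying Assumption~\ref{hyp}.
\end{corollary}

We now turn to a cooling of finite duration $T$.

\begin{assumption}\label{hyp2}
Assumption~\ref{hyp} holds, $\beta$ is continuous and $\beta_T\leq T$. For every $b\in[1,(\ln T)^2]$, the set $\{t\leq T:\ b\leq\beta_t\leq2b\}$ has length at least $\sqrt T$.
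\end{assumption}

For large $T$ this covers the linear cooling $\beta_t^{-1}=\max(1-t/T,1/T)$ and the geometric cooling $\beta_t=T^{t/T}$. We also consider the scheme $\bar Z$ obtained by replacing $\na U(X_t)$ in \eqref{eq} with $\na U(\bar X_{h\lfloor t/h\rfloor})$, as in \cite{CCBJ}, with the step $h=1/T$. Its transitions are Gaussian, so $\bar Z_T$ can be sampled exactly with $\lceil T^2\rceil$ evaluations of $\na U$. Set
\[
\eps_T=\left(\frac{\ln\ln T}{\ln T}\right)^{1/D}.
\]

\begin{theorem}\label{rate}
Under Assumption~\ref{hyp2}, for $T$ large enough,
\[
\PP\big(H(Z_T)-\min U\geq C\eps_TN\big)\leq(\ln T)^{-N},
\]
and both $\E H(Z_T)$ and $\E H(\bar Z_T)$ are at most $\min U+C\eps_TN$.
\end{theorem}

This rate is exact, including the double logarithm.

\begin{theorem}\label{non}
For $T$ large enough and $M\geq C/\eps_T$, there is a nearest-neighbour potential $U\in\mathcal U_M$ such that, for all $\beta,\gamma,Z_0$ satisfying Assumption~\ref{hyp2},
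\[
\E U(X_T)-\min U\geq c\,\eps_TN.
\]
\end{theorem}

In the language of \cite{HF}, the worst-case exponent for finite range interactions is therefore $\zeta=1/D$.

Next we compare annealing with other methods. An \emph{algorithm with $n$ queries} chooses points $x^1,\dots,x^{n+1}$ one after the other and returns $\hat x=x^{n+1}$. Each point is a measurable function of an auxiliary random variable and of the values of $U$ and all its derivatives at the previous points. No limit is put on computation.

\begin{theorem}\label{optimal}
Let $T$ be large enough and $M\geq C/\eps_T$. Let $\hat x$ be either
\begin{enumerate}
\item the output of an algorithm with at most $T$ queries, or
\item the position $X_T$ of \eqref{eq}, for given measurable functions $\beta\geq1$ and $\gamma\geq0$, with $\gamma$ locally bounded, and a given $Z_0$ as in Assumption~\ref{hyp}.
\end{enumerate}
Then there is a $\mathcal C^\infty$ potential $U\in\mathcal U_M$ for which $\E U(\hat x)-\min U\geq c\,\eps_TN$.
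\end{theorem}

Since $\eps_{T^2}$ and $\eps_T$ are comparable, Theorems~\ref{rate} and~\ref{optimal} show that the error of $\bar X_T$ is minimax optimal on $\mathcal U_M$ up to a constant factor. Equivalently, for small $\eps$ and $M\geq C/\eps$, the number of queries needed to reach a residual energy $\eps$ is
\[
\exp\big(\Theta(\eps^{-D}\ln(1/\eps))\big),
\]
and annealing achieves it. With linear cooling and $\gamma=1$, it does so without knowing $D$, $K$, or how the variables are arranged on the lattice.

Finally, the proof gives a statement at constant temperature. It is a quantitative kinetic form of Holley's theorem, which needs no translation invariance and holds through phase transitions.

\begin{theorem}\label{constant}
Under Assumption~\ref{hyp} with $\beta$ constant, let $L\geq2$ be an integer and $t\geq L^C\exp(C\beta L^{D-1})$. Then for all Borel sets $A$,
\[
\PP(Z_t\in A)\leq e^{C\beta N/L}\mu_\beta(A)^{1-1/L},
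\]
and the relative entropy of the law of $Z_t$ with respect to $\mu_\beta$ is at most $C\beta N/L$.
\end{theorem}

\begin{remark}
The results concern the energy per variable, not the exact minimiser, and unbounded positions or Hessians are not treated. The lower bounds are worst-case statements, with potentials that depend on $T$; they do not determine $\zeta$ for a given disordered model. The potentials of Theorem~\ref{optimal} have weak interactions of range of order $1/\eps_T$. No lower bound on the number of queries is claimed for a fixed finite range.
\end{remark}

Section~\ref{main} derives Theorems~\ref{Th}, \ref{rate}, \ref{non} and~\ref{constant} from two estimates. The first is proven in Section~\ref{aux}, together with a Harnack inequality and a defective logarithmic Sobolev inequality. The second is the hypocoercive estimate of Section~\ref{hypo}. Theorem~\ref{optimal} is proven in Section~\ref{algo}.

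\section{Main steps of the proofs}\label{main}

The argument goes as follows. Cutting $\Lambda$ into boxes of side $L$ removes an energy of order $N/L$, and inside a box all barriers are at most of order $L^{D-1}$. So at inverse temperature $b$ the process should equilibrate in time $\exp(CbL^{D-1})$, up to a factor $\exp(CbN/L)$ in probabilities. Such a factor is harmless for events that concern the energy per variable. This decomposition is the one behind classical approximation schemes \cite{Baker}, but here it appears only in the analysis.

It then remains to see that further cooling cannot undo what has been gained. In \cite{FT} and \cite[Lemma 6]{JM}, an entropy computation bounds the mean energy uniformly in time. We use an $L^p$ form of this idea, which gives exponential moments and involves no constant at all. The same two ingredients, applied to a potential with a first order transition, give Theorem~\ref{non}.

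We write $P_{s,t}$ for the transition kernel of \eqref{eq}. On each coordinate circle $\partial_iU$ vanishes somewhere, so $|\partial_iU|\leq K$. In particular $|\na U|\leq K\sqrt N$, and changing one coordinate changes $U$ by at most $K$. Solving the linear equation for the velocity and using $\gamma\geq\kappa$, $\beta\geq 1$, we get
\begin{equation}\label{velocity}
|Y_t|\leq C\sqrt N+|G_t|,\qquad G_t=\int_0^te^{-\int_s^t\gamma}\sqrt{2\gamma_s\beta_s^{-1}}\,\dd B_s ,
\end{equation}
where the coordinates of $G_t$ are independent centred Gaussian variables of variance at most $1$. The same bound holds for $\bar Y_t$.

\subsection{Cooling and approximate equilibration}

For $\alpha>0$, define the finite measures
\[
\nu_t=\mathcal Z_\alpha^{-1}e^{-\beta_tH}\dd z=e^{-(\beta_t-\alpha)H}\mu_\alpha=\frac{\mathcal Z_{\beta_t}}{\mathcal Z_\alpha}\,\mu_{\beta_t}.
\]

\begin{lemma}\label{mono}
Under Assumption~\ref{hyp}, let $s\leq t$, $0<\alpha<\beta_s$, $p\geq1$ and $q=p(\beta_t-\alpha)/(\beta_s-\alpha)$. For all Borel $g\geq0$,
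\begin{equation}\label{eq:mono}
\|P_{s,t}g\|_{L^p(\nu_s)}\leq\|g\|_{L^q(\nu_t)}.
\end{equation}
In particular,
\begin{equation}\label{eq:expmoment}
\int P_{s,t}\big(e^{(\beta_s-\alpha)H}\big)\,\dd\nu_s\leq1.
\end{equation}
\end{lemma}

This is proven in Section~\ref{sec:mono}. The next result, proven in Section~\ref{hypo}, is the core of the paper.

\begin{proposition}\label{key}
There exists $C_0\geq1$ such that the following holds under Assumption~\ref{hyp}. Let $b\geq1$, let $L\geq2$ be an integer, $\ell=\min(L,M)$ and $\tau=L^{C_0}\exp(C_0b\ell^{D-1})$. Suppose that $b\leq\beta\leq2b$ on $J=[s,s+\tau]$. Then for all $t\geq s+\tau$ and all Borel sets $A$,
\[
\PP(Z_t\in A)\leq e^{C_0bN/L}\Big(\sup_{u\in J}\,\mu_{\beta_u}P_{u,t}(A)\Big)^{1-1/L}.
\]
\end{proposition}

Since the supremum is at most $1$, the exponent $1-1/L$ can always be replaced by $1/2$.

\begin{proof}[Proof of Theorem~\ref{constant}]
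The first claim is Proposition~\ref{key} with $b=\beta$, as $\mu_\beta$ is invariant. It implies that $Z_t$ has a density $f$ with respect to $\mu_\beta$. For $A=\{\ln f>r\}$ we have $\mu_\beta(A)\leq e^{-r}\PP(Z_t\in A)$, so the first claim gives $\PP(Z_t\in A)\leq e^{C\beta N-(L-1)r}$. Integrating over $r\geq0$ yields $\E\ln f(Z_t)\leq(C\beta N+1)/(L-1)$.
\end{proof}

\subsection{Convergence of the residual energy}

In this subsection we normalise $\min U=0$.

\begin{proof}[Proof of Theorem~\ref{Th}]
Take $\alpha=b/2$. Since $U\geq0$, $\mathcal Z_\alpha\leq(2\pi/\alpha)^{N/2}$. For $\beta\geq1$, we have $\beta U\leq KN/8$ on the cube of side $\beta^{-1/2}$ centred at a minimiser. Hence $\mathcal Z_\beta\geq(2\pi/\beta)^{N/2}\beta^{-N/2}e^{-KN/8}$, and $\mathcal Z_\alpha/\mathcal Z_\beta\leq b^{CN}$ for $\beta\in[b,2b]$. If $\beta_u\in[b,2b]$ and $u\leq t$, Markov's inequality and \eqref{eq:expmoment} then give, for $E\geq0$,
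\[
\mu_{\beta_u}P_{u,t}(H\geq E)\leq b^{CN}e^{-bE/2}.
\]
As $L\leq b$, the time $\tau$ of Proposition~\ref{key} is at most $\exp(2C_0bL^{D-1})$. For $C_1\geq 2C_0$ that proposition applies, and
\[
\PP(H(Z_t)\geq E)\leq\exp\big(C_0bN/L+CN\ln b-bE/4\big).
\]
This is the claim for $C_1$ large enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Fix $L\geq3$ and $t_0$ with $\beta_{t_0}\geq L$. For $t_1>t_0$, the interval $[t_0,t_1]$ is a union of at most $1+\log_2\beta_{t_1}$ intervals on each of which $b\leq\beta\leq2b$ for some $b\in[L,\beta_{t_1}]$. By assumption we can choose $t_1$ so that the longest one has length greater than $\sqrt{t_1}$, and $\sqrt{t_1}\geq\exp(C_1\beta_{t_1}L^{D-1})$. Theorem~\ref{Th} then gives $\E H(Z_t)\leq CN\ln L/L$ for all $t\geq t_1$. The time $t_1$ depends only on $\beta$, $L$ and $C_1$, and $L$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
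Let $L=\lceil1/\eps_T\rceil$ and $b=\ln T/(2C_1L^{D-1})$, so that $\exp(C_1bL^{D-1})=\sqrt T$. Then $b$ is comparable to $\eps_T^{-1}\ln\ln T$. For large $T$ we thus have $2\leq L\leq b\leq\ln T$ and $1/L+\ln b/b\leq C\eps_T$. Theorem~\ref{Th} gives
\[
\PP(H(Z_T)\geq C\eps_TN+r)\leq e^{-br/4},\qquad r\geq0.
\]
The choice $r=4N\ln\ln T/b\leq C\eps_TN$ proves the first claim. Integrating in $r$ gives $\E H(Z_T)\leq C\eps_TN$ and $\ln\E e^{bH(Z_T)/8}\leq Cb\eps_TN$.

By Girsanov's theorem and \eqref{velocity}, the relative entropy of the law of $\bar Z_T$ with respect to that of $Z_T$ is at most
\[
\int_0^T\frac{\beta_t}{4\gamma_t}\,\E\big|\na U(\bar X_t)-\na U(\bar X_{h\lfloor t/h\rfloor})\big|^2\dd t\leq\frac{T^2K^2h^2}{4\kappa}\sup_{t\leq T}\E|\bar Y_t|^2\leq CN.
\]
The variational formula for the entropy yields $\frac b8\E H(\bar Z_T)\leq CN+\ln\E e^{bH(Z_T)/8}$, and we conclude with $1/b\leq\eps_T$.
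\end{proof}

\subsection{Trapping for nearest-neighbour potentials}\label{sec:nn}

We build a system with a wide flat phase and a narrow phase of slightly lower energy. Entropy favours the flat phase until the temperature is too low for the barrier between the two to be crossed. Narrow wells are a known source of first order transitions, see \cite{vES}.

Identify $\T$ with $[-1/2,1/2)$. Fix smooth functions $\sigma:\T\to[0,1]$ and $v:\T\to\R_+$ such that
\[
\begin{array}{ll}
\sigma(u)=1\ \text{ for }|u|\leq1/10,\qquad&\sigma(u)=0\ \text{ for }|u|\geq1/5,\\
v(u)=100u^2\ \text{ for }|u|\leq1/5,\qquad&v(u)=0\ \text{ for }|u|\geq1/4.
\end{array}
\]
Note that $v\geq1$ wherever $0<\sigma<1$. Let $Q$ be a cube of side $L$ and $m=L^D$. Write $\sigma_i=\sigma(x_i)$, $v_i=v(x_i)$ and $\bar\sigma=m^{-1}\sum_{i\in Q}\sigma_i$. Define
\[
V_Q=a\sum_{i\sim j}(\sigma_i-\sigma_j)^2+a\sum_{i\in Q}v_i,\qquad U_Q=V_Q-2W\bar\sigma,\qquad W=\frac{aL^{D-1}}{8D+4},
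\]
where the first sum runs over the edges of $Q$. For $M\geq L$, let $\mathcal Q$ be the family of the $\lfloor M/L\rfloor^D$ disjoint cubes of side $L$ that tile $\{1,\dots,L\lfloor M/L\rfloor\}^D$, and $U=\sum_{Q\in\mathcal Q}U_Q$. All one-site and two-site terms have $\mathcal C^2$ norm at most $Ca$. We can therefore fix $a\in(0,1]$, depending only on $D$ and $K$, so that $U\in\mathcal U_M$ and $U_Q\in\mathcal U_L$.

\begin{lemma}\label{barrier}
We have $\min U_Q=-2W$. Moreover $U_Q\geq-W$ on $\{\bar\sigma\leq1/2\}$, and $U_Q\geq W$ on $\{\bar\sigma=1/2\}$.
\end{lemma}

\begin{proof}
The first two claims follow from $V_Q\geq0=V_Q(0)$. For the third, join any two sites of $Q$ by the path that corrects their coordinates in order. Each edge is used by at most $L^{D+1}$ ordered pairs, so
\[
\sum_i|\sigma_i-\bar\sigma|\leq\frac1m\sum_{i,j}|\sigma_i-\sigma_j|\leq L\sum_{i\sim j}|\sigma_i-\sigma_j|.
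\]
Since $v_i\geq1$ unless $\sigma_i\in\{0,1\}$, we have $|\sigma_i-\sigma_j|\leq(\sigma_i-\sigma_j)^2+v_i+v_j$ and $1/2\leq|\sigma_i-1/2|+v_i$. When $\bar\sigma=1/2$ this gives $m/2\leq(2D+1)LV_Q/a$, that is $V_Q\geq2W$.
\end{proof}

With $L=M$, this lemma also shows that $c^*$ can be of order $N^{1-1/D}$, as stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{non}]
Take $L=\lceil(80D)^{1/D}/\eps_T\rceil$, so that $m\sim80D\ln T/\ln\ln T$ and $e^{Cm}=T^{o(1)}$ as $T\to\infty$. By Lemma~\ref{barrier}, it suffices to prove that $\PP(\bar\sigma(X_T)<1/2)\geq1/2$ for each cube, since then $\E U(X_T)-\min U\geq W|\mathcal Q|/2\geq cN/L$. The coordinates in $Q$ solve \eqref{eq} with the potential $U_Q$. From now on $Z$, $H=U_Q+|y|^2/2$, $\mathcal Z_\beta$ and $\nu_t$ refer to this system of $m$ variables. Set
\[
b=\Big\lfloor\frac{\ln T}{4C_0L^{D-1}}\Big\rfloor,\qquad\alpha=\frac b2,\qquad\theta=\frac{4\ln T}{W},\qquad\beta_*=\alpha+\theta .
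\]
For large $T$, we have $L\leq b$, $c\leq\alpha/\theta$ and $2b<\beta_*\leq2\theta\leq(\ln T)^2$. Also $\ln\alpha\sim\ln\beta_*\sim D^{-1}\ln\ln T$. By Assumption~\ref{hyp2} there is $t_*\leq T$ with $\beta_{t_*}=\beta_*$.

\emph{Step 1: the flat phase dominates up to $\beta_*$.} Since $U_Q=0$ when all $|x_i|\geq1/4$, we have $\mathcal Z_\beta\geq2^{-m}(2\pi/\beta)^{m/2}$ for all $\beta>0$. For upper bounds we drop the two-site terms and use $\int_{\{\sigma>0\}}e^{-\beta av}\leq C\beta^{-1/2}$. First, $2\alpha W/m\leq8\ln T/m\sim(10D)^{-1}\ln\ln T$, so for large $T$
\[
\mathcal Z_\alpha\leq(2\pi/\alpha)^{m/2}\big(1+C\alpha^{-1/2}e^{2\alpha W/m}\big)^m\leq2^m(2\pi/\alpha)^{m/2}.
\]
Thus $\mathcal Z_\alpha/\mathcal Z_\beta\leq8^m$ for $\beta\in[b,2b]$. Second, $\bar\sigma\geq1/2$ forces $\sigma_i>0$ on at least $m/2$ sites. Summing over the set of such sites,
\begin{equation}\label{narrow}
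\nu_{t_*}(\bar\sigma\geq1/2)\leq C^me^{2\beta_*W}\beta_*^{-m/4}\leq T^{16-20+o(1)}\leq T^{-2}.
\end{equation}

\emph{Step 2: the law at time $t_*$.} Apply Proposition~\ref{key} on the lattice $Q$, with the integer $b$ in the role of $L$. The required time is $b^{C_0}\exp(C_0bL^{D-1})\leq b^{C_0}T^{1/4}\leq\sqrt T$, and the prefactor is $e^{C_0m}$. If $\beta_u\in[b,2b]$ and $\nu_{t_*}(A)\leq1$, then \eqref{eq:mono} with $p=1$ gives
\[
\mu_{\beta_u}P_{u,t_*}(A)\leq8^m\nu_{t_*}(A)^{(\beta_u-\alpha)/\theta}\leq8^m\nu_{t_*}(A)^{\alpha/\theta}.
\]
Hence $\PP(Z_{t_*}\in A)\leq T^{o(1)}\nu_{t_*}(A)^c$ for such $A$. In particular $Z_{t_*}$ has a density $f$ with respect to $\nu_{t_*}$. The set $A=\{f>T^2\}\cup\{\bar\sigma\geq1/2\}$ satisfies $\nu_{t_*}(A)\leq2T^{-2}$ by \eqref{narrow}. So the event $\mathcal G=\{Z_{t_*}\notin A\}$ has probability $1-o(1)$.

\emph{Step 3: no crossing after $t_*$.} By \eqref{eq:expmoment}, $\E(\1_{\mathcal G}e^{\theta H(Z_t)})\leq T^2$ for all $t\geq t_*$. Since $\theta\geq1$, we have $|y|\leq e^{\theta|y|^2/2}$, and therefore
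\[
\Big|\frac{\dd}{\dd t}e^{\theta U_Q(X_t)}\Big|\leq\theta K\sqrt m\,e^{\theta H(Z_t)}.
\]
It follows that
\[
\E\Big(\1_{\mathcal G}\sup_{t_*\leq t\leq T}e^{\theta U_Q(X_t)}\Big)\leq T^2(1+\theta K\sqrt m\,T)=T^{3+o(1)}.
\]
As $e^{\theta W}=T^4$, with probability $1-o(1)$ the event $\mathcal G$ occurs and $U_Q(X_t)<W$ on $[t_*,T]$. In that case $\bar\sigma(X_{t_*})<1/2$ and, by Lemma~\ref{barrier}, $\bar\sigma(X_t)$ does not reach $1/2$ on $[t_*,T]$.
\end{proof}

\section{Auxiliary results}\label{aux}

Assumption~\ref{hyp} is in force in this section and the next.

\subsection{Energy bounds along the cooling}\label{sec:mono}

\begin{proof}[Proof of Lemma~\ref{mono}]
Let $\theta=(\beta_s-\alpha)/p$ and $p_u=(\beta_u-\alpha)/\theta$, so that $p_s=p$, $p_t=q$ and
\[
\|g\|_{L^{p_u}(\nu_u)}=\|e^{-\theta H}g\|_{L^{p_u}(\mu_\alpha)}.
\]
Since $\mu_\alpha$ is a probability measure, this quantity is non-decreasing in $u\in[s,t]$. If $\beta$ and $\gamma$ are constant on $[u,u')$, then $\nu_u$ is invariant for $P_{u,u'}$, and Jensen's inequality gives
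\[
\|P_{u,u'}g\|_{L^{p_u}(\nu_u)}\leq\|g\|_{L^{p_u}(\nu_u)}\leq\|g\|_{L^{p_{u'}}(\nu_{u'})}.
\]
By iteration, \eqref{eq:mono} holds when $\beta$ and $\gamma$ are right-continuous step functions.

In general, approximate $\beta$ and $\gamma$ on $[s,t]$, boundedly and almost everywhere, by such step functions, keeping $\beta$ non-decreasing with the same values at $s$ and $t$. Since $\na U$ is Lipschitz, the solutions converge in $L^2$ by Gronwall's lemma. Fatou's lemma gives \eqref{eq:mono} for bounded continuous $g\geq0$, and monotone convergence extends it to lower semi-continuous $g\geq0$. Any non-negative $g\in L^q(\nu_t)$ lies below lower semi-continuous functions of arbitrarily close norm, which proves \eqref{eq:mono}. For \eqref{eq:expmoment}, take $p=1$ and $g=e^{\theta H}$.
\end{proof}

\subsection{Regularisation in unit time}

The following dimension-free Harnack inequality is obtained by the coupling of Arnaudon, Thalmaier and Wang \cite{ATW}, adapted to kinetic equations by Guillin and Wang \cite{GW}. Its link with gradient estimates is also known \cite{Wang}. We include the proof because our coefficients depend on time. Below, $|z-z'|$ is the distance in $\T^\Lambda\times\R^\Lambda$.

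\begin{lemma}\label{harnack}
Let $b\geq1$, $\beta_{s+1}\leq2b$ and $P=P_{s,s+1}$. There is $R=Cb^2\geq b$ such that, for all $p>1$ and all Borel $g$ bounded between two positive constants,
\begin{equation}\label{eq:harnack}
(Pg(z))^p\leq P(g^p)(z')\exp\Big(\frac{pR|z-z'|^2}{2(p-1)}\Big)\quad\text{for all }z,z'.
\end{equation}
Moreover $Pg$ is Lipschitz and, almost everywhere,
\begin{equation}\label{eq:gradient}
(Pg)^p\exp\Big(\frac{p-1}{2R}|\na\ln Pg|^2\Big)\leq P(g^p).
\end{equation}
\end{lemma}

\begin{proof}
Lift $z,z'$ to $\R^{2N}$ so that their distance is preserved. Let $\xi:[s,s+1]\to\R^\Lambda$ be the cubic polynomial such that $(\xi,\dot\xi)$ equals $z-z'$ at time $s$ and $0$ at time $s+1$. Then $|\xi|+|\dot\xi|+|\ddot\xi|\leq C|z-z'|$. Let $Z'$ solve \eqref{eq} from $z'$ at time $s$. The process $Z'+(\xi,\dot\xi)$ starts from $z$, ends at $Z'_{s+1}$, and solves \eqref{eq} with $\dd B_t$ replaced by $\dd B_t+u_t\dd t$, where
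\[
u_t=\sqrt{\frac{\beta_t}{2\gamma_t}}\Big(\ddot\xi_t+\gamma_t\dot\xi_t+\na U(X'_t+\xi_t)-\na U(X'_t)\Big).
\]
We have $\int|u_t|^2\dd t\leq R|z-z'|^2$ with $R=Cb^2$. By Girsanov's theorem, $Pg(z)=\E(\mathcal R\,g(Z'_{s+1}))$ with $\mathcal R=\exp(-\int u\cdot\dd B-\frac12\int|u|^2\dd t)$. For $p'=p/(p-1)$, we have $\E\mathcal R^{p'}\leq\exp(p'(p'-1)R|z-z'|^2/2)$, and H\"older's inequality gives \eqref{eq:harnack}.

Let $\psi=\ln P(g^p)-p\ln Pg$, which is bounded and non-negative. For $1<q\leq p$, the convexity of $q\mapsto\ln P(g^q)$ gives $\ln P(g^q)\leq q\ln Pg+\frac{q-1}{p-1}\psi$. Fix $\lambda>0$ and apply \eqref{eq:harnack} with $z,z'$ exchanged and the exponent $q=1+\lambda|z-z'|$. For $0<|z-z'|\leq(p-1)/\lambda$ we obtain
\[
\ln Pg(z')-\ln Pg(z)\leq|z-z'|\Big(\frac{\lambda\psi(z)}{p-1}+\frac R{2\lambda}\Big).
\]
So $\ln Pg$ and $Pg$ are Lipschitz. Letting $z'\to z$ and optimising in $\lambda$ gives $|\na\ln Pg|^2\leq2R\psi/(p-1)$, which is \eqref{eq:gradient}.
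\end{proof}

\subsection{A defective logarithmic Sobolev inequality}

Write $\Ent_\mu(g)=\int g\ln g\,\dd\mu-\int g\,\dd\mu\,\ln\int g\,\dd\mu$.

\begin{proposition}\label{lsi}
Let $\beta\geq1$, let $L\geq1$ be an integer and $\ell=\min(L,M)$. For all bounded Lipschitz $f$ on $\T^\Lambda\times\R^\Lambda$,
\[
\Ent_{\mu_\beta}(f^2)\leq\ell^Ce^{C\beta\ell^{D-1}}\int|\na f|^2\dd\mu_\beta+\frac{C\beta N}{L}\int f^2\dd\mu_\beta.
\]
\end{proposition}

We use the following standard facts, see \cite[Chapter 5]{BGL}. The inequality $\Ent(f^2)\leq2\int|\na f|^2$ holds in every dimension for the uniform measure on $\T^n$ and for Gaussian measures with covariance at most the identity. Entropy is subadditive under product measures. Finally, Rothaus' lemma states that $\Ent_\mu(f^2)\leq\Ent_\mu((f-\int f\dd\mu)^2)+2\Var_\mu(f)$.

Let $\pi$ be the probability density on $\T^\Lambda$ proportional to $e^{-\beta U}$. We first treat one box, by the path argument that gives surface order relaxation times for spin systems \cite{Martinelli}.

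\begin{lemma}\label{block}
Let $Q\subset\Lambda$ be a box with sides at most $\ell$, and $\rho$ the conditional density of $x_Q$ under $\pi$, given any value of $x_{Q^c}$. For all Lipschitz $f$ on $\T^Q$,
\[
\Ent_\rho(f^2)\leq\ell^Ce^{C\beta\ell^{D-1}}\int|\na f|^2\rho .
\]
\end{lemma}

\begin{proof}
The quantity $I(S)$ is the largest oscillation, in $x_{S^c}$, of the increment of $U$ caused by a change of $x_S$. Changing two disjoint sets one after the other shows that $I(S\cup S')\leq I(S)+I(S')$. Number the sites of $Q$ from $1$ to $n\leq\ell^D$ in lexicographic order. The set $S_k$ of the first $k$ sites is a disjoint union of at most $D$ boxes, so $I(S_k)\leq w:=DK\ell^{D-1}$ by \eqref{area}.

For $x,x'\in\T^Q$, let $(x^k,\tilde x^k)$ be obtained from $(x,x')$ by exchanging the coordinates in $S_k$. This map preserves the Lebesgue measure, $x^0=x$, $x^n=x'$, and
\[
\rho(x)\rho(x')\leq e^{\beta w}\rho(x^k)\rho(\tilde x^k).
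\]
Moreover $(f(x^k)-f(x^{k-1}))^2\leq F_k(x^k)$, where $F_k=\int_\T|\partial_kf|^2\dd x_k$. Since $\rho$ varies by a factor at most $e^{\beta K}$ along a coordinate circle, $\int F_k\rho\leq e^{\beta K}\int|\partial_kf|^2\rho$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{poincare}
\Var_\rho(f)\leq n\sum_{k=1}^n\iint F_k(x^k)\rho(x)\rho(x')\,\dd x\,\dd x'\leq ne^{\beta(w+K)}\int|\na f|^2\rho.
\end{equation}
Next, $|\ln\rho|\leq\beta Kn$ and $|\na\ln\rho|^2\leq\beta^2K^2n$. The inequality for the uniform measure, applied to $f\sqrt\rho$, gives
\[
\Ent_\rho(f^2)=\Ent_{\dd x}(f^2\rho)-\int f^2\rho\ln\rho\leq4\int|\na f|^2\rho+C\beta^2n\int f^2\rho.
\]
Apply this to $f-\int f\rho$ and conclude with Rothaus' lemma and \eqref{poincare}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lsi}]
Partition $\Lambda$ into $\lceil M/L\rceil^D$ boxes $Q_j$ with sides at most $\ell$. Then $\sum_jI(Q_j)\leq2^DKN/L$: this follows from \eqref{area} if $L<M$, and from $I(\Lambda)=0$ otherwise.

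Suppose first that $f$ depends only on $x$ and that $\varphi=f^2\pi$ is a probability density. Let $\pi_j$ and $\varphi_j$ be the conditional densities of $x_{Q_j}$ given all the other coordinates, under $\pi$ and $\varphi$. By the chain rule and the fact that conditioning decreases the differential entropy,
\[
\int\varphi\ln\varphi\leq\sum_j\int\varphi\ln\varphi_j .
\]
When the conditioning coordinates change, $\pi_j$ changes by a factor at most $e^{\beta I(Q_j)}$. The conditional density of $x_{Q_j}$ given only $x_{Q_1},\dots,x_{Q_{j-1}}$ is an average of such densities, so it is at least $e^{-\beta I(Q_j)}\pi_j$. Taking the product over $j$,
\[
\ln\pi\geq\sum_j\ln\pi_j-\beta\sum_jI(Q_j).
\]
Combining the last two displays,
\[
\Ent_\pi(f^2)\leq\sum_j\int\varphi\ln\frac{\varphi_j}{\pi_j}+\frac{C\beta N}L=\sum_j\int\Ent_{\pi_j}(f^2)\,\pi+\frac{C\beta N}L.
\]
Lemma~\ref{block} and homogeneity give the claimed inequality for $\pi$. The measure $\mu_\beta$ is the product of $\pi$ and a Gaussian measure of covariance $\beta^{-1}\mathrm{Id}$, so the result follows from the subadditivity of the entropy.
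\end{proof}

\section{\texorpdfstring{$L^p$}{Lp}-hypocoercivity}\label{hypo}

The dissipation of \eqref{eq} only controls derivatives in the velocity. We recover the full gradient over one unit of time through \eqref{eq:gradient}. It matters that the gradient appears there inside an exponential: our norms are exponentially large or small in $N$, and it is their logarithms that have to contract at a rate independent of $N$. For overdamped diffusions at a constant temperature, under a tight logarithmic Sobolev inequality, this is the decay of R\'enyi divergences of \cite{VW}.

\begin{proof}[Proof of Proposition~\ref{key}]
The statement is unchanged when a constant is added to $U$, so assume $\min U=0$. Take $\alpha=b/2$, $R$ as in Lemma~\ref{harnack}, $p=16RL$ and $n=\lfloor\tau\rfloor$. Fix $\eta\in(0,1)$ and let $g=\max(\1_A,\eta)$. For $0\leq k\leq n$, set
\[
g_k=P_{s+k,t}\,g,\qquad p_k=p\,\frac{\beta_{s+k}-\alpha}{\alpha}\in[p,3p],\qquad a_k=\ln\|g_k\|_{L^{p_k}(\nu_{s+k})}.
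\]
Write $\mu^k=\mu_{\beta_{s+k}}$ and $P^k=P_{s+k,s+k+1}$, so that $g_k=P^kg_{k+1}$, and let
\[
a_*=\ln\max_{0\leq k\leq n}\int g_k\,\dd\mu^k\leq0 .
\]
Since $H\geq0$, the measure $\nu_{s+k}$ is a multiple of $\mu^k$ with mass at most $1$. In particular $a_k\leq0$. Lemma~\ref{mono}, with the exponents $1$ and $p_{k+1}/p_k$, gives
\begin{equation}\label{onestep}
\int P^k\big(g_{k+1}^{p_k}\big)\,\dd\nu_{s+k}\leq e^{p_ka_{k+1}},\qquad0\leq k<n.
\end{equation}

\emph{Step 1: contraction.} Let $k<n$ and $f=g_k^{p_k/2}$, which is bounded and Lipschitz by Lemma~\ref{harnack}. By \eqref{eq:gradient} and \eqref{onestep},
\[
\int f^2\exp\Big(\frac{2(p_k-1)}{Rp_k^2}\,\frac{|\na f|^2}{f^2}\Big)\dd\nu_{s+k}\leq e^{p_ka_{k+1}}.
\]
Jensen's inequality for the probability measure $e^{-p_ka_k}f^2\nu_{s+k}$, together with $2\leq p_k\leq3p$, yields
\begin{equation}\label{dissipation}
a_{k+1}-a_k\geq\frac1{9Rp^2}\,\frac{\int|\na f|^2\dd\mu^k}{\int f^2\dd\mu^k}.
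\end{equation}
The function $\phi(q)=\ln\int g_k^q\,\dd\mu^k$ is convex and $\phi(p_k)\geq p_k\phi(1)$. Hence
\[
\frac{\Ent_{\mu^k}(f^2)}{\int f^2\dd\mu^k}=p_k\phi'(p_k)-\phi(p_k)\geq\frac{\phi(p_k)-p_k\phi(1)}{p_k-1}\geq\frac{\phi(p_k)}{p_k}-\phi(1)\geq a_k-a_*.
\]
Combining this with \eqref{dissipation} and Proposition~\ref{lsi}, we get
\[
a_{k+1}-a_k\geq\lambda(a_k-a_*-\Delta),\qquad\text{with}\quad\Delta=\frac{CbN}L,\quad\lambda=L^{-C}e^{-Cb\ell^{D-1}}.
\]
In other words, $a_k-a_*-\Delta\leq(1+\lambda)^{-1}(a_{k+1}-a_*-\Delta)$. If $C_0$ is large enough, then $(1+\lambda)^{n-1}\geq(n-1)\lambda\geq L$. Since $a_n\leq0$, iterating from $k=n-1$ down to $k=1$ gives
\begin{equation}\label{a1}
a_1\leq\Big(1-\frac1L\Big)a_*+\Delta .
\end{equation}

\emph{Step 2: pointwise bound.} Since $p_0\geq2$, \eqref{eq:harnack} gives $g_0(z)^{p_0}e^{-R|z-z'|^2}\leq P^0(g_1^{p_0})(z')$. Integrate in $z'$ against $\nu_s=e^{-(\beta_s-\alpha)H}\mu_\alpha$, then use \eqref{onestep} and Jensen's inequality for $\mu_\alpha$. For $z=(x,y)$ we find
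\[
p_0\ln g_0(z)\leq p_0a_1+\int\big(R|z-z'|^2+2bH(z')\big)\mu_\alpha(\dd z')\leq p_0a_1+2R|y|^2+CRN.
\]
In the last step we used $U\leq KN$, $\int|y'|^2\dd\mu_\alpha=N/\alpha\leq2N$ and $b\leq R$. As $p_0\geq16RL$,
\[
\ln g_0(z)\leq a_1+\frac1L\Big(\frac{|y|^2}8+CN\Big).
\]

\emph{Step 3: conclusion.} By \eqref{velocity}, $|Y_s|^2/8\leq CN+|G_s|^2/4$. Moreover $\E e^{|G_s|^2/(4L)}\leq(\E e^{|G_s|^2/4})^{1/L}\leq2^{N/(2L)}$. With the Markov property and \eqref{a1},
\[
\PP(Z_t\in A)\leq\E g_0(Z_s)\leq e^{CbN/L}e^{(1-1/L)a_*}.
\]
Finally $e^{a_*}\leq\eta+\sup_{u\in J}\mu_{\beta_u}P_{u,t}(A)$, and we let $\eta\to0$.
\end{proof}

\begin{remark}
Theorems~\ref{Th} and~\ref{constant}, Corollary~\ref{cor} and the continuous-time bounds of Theorem~\ref{rate} also hold, with $H=U$, for the overdamped annealing $\dd X_t=-\na U(X_t)\dd t+\sqrt{2/\beta_t}\,\dd B_t$. It suffices to drop the velocities everywhere and, in Lemma~\ref{harnack}, to take $\xi$ affine and $u_t=\sqrt{\beta_t/2}\,(\dot\xi_t+\na U(X'_t+\xi_t)-\na U(X'_t))$.
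\end{remark}

\section{Arbitrary schedules and arbitrary algorithms}\label{algo}

Hiding a small well at a random location is the classical way to bound the complexity of global optimisation from below \cite{NY}. We hide one well in each cube, as deep as the area law allows and as narrow as the Hessian bound allows.

\begin{proof}[Proof of Theorem~\ref{optimal}]
Let $L=\lceil(32D)^{1/D}/\eps_T\rceil$, $m=L^D$, $M\geq L$, and let $\mathcal Q$ be the family of cubes of side $L$ defined in Section~\ref{sec:nn}. Fix smooth functions $\chi,F:\R\to[0,1]$ such that $\chi(0)=1$, $\chi$ is supported in $(-1/2,1/2)$, $F=0$ on $(-\infty,1/2]$ and $F(1)=1$. Let $\chi_L(u)=\chi(\sqrt L\,u)$ for $u\in\T=[-1/2,1/2)$. For $\xi\in\T^\Lambda$ and $a>0$, define
\[
s_Q(x)=\frac1m\sum_{i\in Q}\chi_L(x_i-\xi_i),\qquad U^\xi(x)=-aL^{D-1}\sum_{Q\in\mathcal Q}F(s_Q(x)).
\]
Then $\min U^\xi=U^\xi(\xi)=-aL^{D-1}|\mathcal Q|$.

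Let us check that $U^\xi\in\mathcal U_M$. Its Hessian is block diagonal. Since $|\chi_L'|\leq C\sqrt L$ and $|\chi_L''|\leq CL$, each block has norm at most $CaL^{D-1}(\|\na^2s_Q\|+|\na s_Q|^2)\leq CaL^D/m=Ca$. Now let $S$ be a box with sides at most $\ell$. Changing one coordinate changes $U^\xi$ by at most $Ca/L$, so $I(S)\leq Ca\ell^D/L\leq Ca\ell^{D-1}$ if $\ell\leq L$. If $\ell>L$, at most $C(\ell/L)^{D-1}$ cubes meet both $S$ and $S^c$, and each contributes at most $2aL^{D-1}$ to $I(S)$. Hence $U^\xi\in\mathcal U_M$ for some $a>0$ depending only on $D$ and $K$. The same holds if a term of the sum is removed.

Take $\xi$ uniform on $\T^\Lambda$ and independent of all other randomness. For a fixed $x$, the event $s_Q(x)\geq1/4$ requires $\chi_L(x_i-\xi_i)>0$ on at least $m/4$ sites. These are independent events of probability at most $L^{-1/2}$. Since $m\ln L\sim32\ln T$ and $m=o(\ln T)$, for large $T$
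\begin{equation}\label{hidden}
\PP(s_Q(x)\geq1/4)\leq2^mL^{-m/8}\leq T^{-3}.
\end{equation}
We claim that $\PP(s_Q(\hat x)\geq1/2)\leq1/2$ for every $Q\in\mathcal Q$.

In the first case, run the algorithm, with the same auxiliary randomness, on $U^\xi$ deprived of the term of $Q$. The resulting points are independent of $\xi_Q$. By \eqref{hidden}, with probability at least $1-(T+1)T^{-3}$ they all satisfy $s_Q<1/4$. The missing term then vanishes near each of them, so by induction the run on $U^\xi$ is identical. This proves the claim.

In the second case, let $(X^0,Y^0)$ solve \eqref{eq} with $U=0$ and the same $Z_0$ and $B$. It is independent of $\xi$, and $\E|Y^{0,i}_t|\leq K+1$ because $\beta\geq1$. The coordinates of $X$ and $X^0$ in $Q$ coincide as long as $s_Q(X^0)$ has not reached $1/2$. For it to do so by time $T$, either $s_Q(X_0)\geq1/4$ or
\[
\frac14\leq\int_0^T\1_{\{s_Q(X^0_t)\geq1/4\}}\,\frac{C\sqrt L}{m}\sum_{i\in Q}|Y_t^{0,i}|\,\dd t.
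\]
By independence, \eqref{hidden} and Markov's inequality, this has probability at most $(1+C\sqrt L\,T)T^{-3}$, which proves the claim again.

It follows that $\E\big(U^\xi(\hat x)-\min U^\xi\big)\geq aL^{D-1}|\mathcal Q|/2\geq c\,\eps_TN$. The same bound therefore holds for at least one value of $\xi$.
\end{proof}

\end{document}
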